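# A short proof of the large deviation principle for the smallest eigenvalue of a deformed GOE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boursier and Guionnet proved a large deviation principle for the smallest eigenvalue of the sum of a GOE matrix and a deterministic matrix with an outlier. Their proof derives and solves a functional equation for the rate function. We give a short direct proof. Each tail comes from one explicit Gaussian integral: a spherical average for the left tail, and the Laplace transform of a Schur complement for the right tail. The proof covers the GUE at the same time and extends to finitely many outliers.

## 1. Introduction

### 1.1 The theorem

Fix $t>0$ and $\beta\in\{1,2\}$, and put $n=\beta N/2$. Let $G$ be an $N\times N$ real symmetric ($\beta=1$) or Hermitian ($\beta=2$) matrix with density proportional to $\exp(-\frac n{2t}\operatorname{Tr}G^2)$. This is the GOE or GUE of variance $t$. For a self-adjoint matrix $M$, write $\lambda_1(M)\le\lambda_2(M)\le\cdots$ for its eigenvalues and $\mu_M$ for their empirical measure.

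For a compactly supported probability measure $\eta$, put $\ell_\eta=\min\operatorname{supp}\eta$ and
$$
U_\eta(z)=\int\log(s-z)\,d\eta(s),\qquad m_\eta(z)=\int\frac{d\eta(s)}{s-z}\qquad(z\le\ell_\eta).
$$
Both may be infinite at $z=\ell_\eta$. Set $U_\eta=-\infty$ on $(\ell_\eta,\infty)$. Then $U_\eta$ is concave and nonincreasing on $\mathbb R$, and $U_\eta'=-m_\eta$ on $(-\infty,\ell_\eta)$. We write $U_M$ for $U_{\mu_M}$.

Let $B=B_N$ be deterministic, of the same symmetry type as $G$, with eigenvalues $b_1\le\dots\le b_N$. Assume, as $N\to\infty$:

* **(A1)** $\|B\|$ is bounded and $\mu_B\to\nu$ weakly;
* **(A2)** $b_1\to\Lambda\le\ell_\nu$;
* **(A3)** $b_2\to\ell_\nu$.

Put $X=B+G$ and $\lambda=\lambda_1(X)$. Let $\mu$ be the free convolution of $\nu$ with the semicircle law of variance $t$, and put $\ell=\ell_\mu$.

The function $H(u)=u-t\,m_\nu(u)$ is strictly concave and tends to $-\infty$ as $u\to-\infty$. Let $c$ be its maximizer on $(-\infty,\ell_\nu]$; the case $c=\ell_\nu$ is allowed. Biane's description of $\mu$ ([3]; see also [5, §2.2]) gives
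$$
\ell=H(c),\qquad m_\mu(H(u))=m_\nu(u)\quad\text{for }u<c. \tag{1}
$$
For $x\le\ell$ define two points.

* $\omega(x)$ is the solution of $H(u)=x$ in $(-\infty,c]$.
* $\gamma(x)=\Lambda$ if $\Lambda\le c$ or $x\le H(\Lambda)$. Otherwise $\gamma(x)$ is the solution of $H(u)=x$ in $[c,\Lambda)$.

Finally, set $\rho=H(\min(\Lambda,c))$ and
$$
\psi(x,u)=U_\nu(u)+\frac{(u-x)^2}{2t},\qquad
J(x)=\begin{cases}\psi(x,\gamma(x))-\psi(x,\omega(x)),&x\le\ell,\\ +\infty,&x>\ell.\end{cases}
$$

**Theorem 1** (Boursier–Guionnet [4, Theorems 2 and 3]). *Under (A1)–(A3), $\lambda$ satisfies a large deviation principle (LDP) at speed $n$ with good rate function $J$. The function $J$ is continuous and strictly convex on $(-\infty,\ell]$, and it vanishes only at $\rho$.*

In the notation of [4], $J=2I^\Lambda_{\nu,t}$ and $\rho=\ell^\Lambda_{\nu,t}$. So this is the LDP at speed $\beta N$ with rate function $I^\Lambda_{\nu,t}$, under the hypotheses of [4].

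### 1.2 Previous work

The case $B=0$ is due to Ben Arous, Dembo and Guionnet [1], and the rank-one case to Maïda [11]. McKenna [12] treated general $\nu$ without outliers, using the method of tilting by spherical integrals introduced by Guionnet and Husson [7]. As noted in [4] and [12], this method does not reach deviations into $(\rho,\ell]$, where an outlier is pushed back towards the bulk.

To our knowledge, the only proof of the full theorem is that of [4]. It starts from the joint law of eigenvalues and eigenvectors for finitely supported $\nu$. It derives two functional inequalities, using Selberg's integral, an LDP for Dirichlet vectors, the known convergence $\lambda\to\rho$, and an Ornstein–Uhlenbeck coupling. It solves them by classifying the critical points of two variational problems on a simplex and then iterating. General $\nu$ is reached by approximation.

### 1.3 What is new

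We give a proof of Theorem 1 that needs none of those steps. It uses no earlier large deviation theorem, and the convergence $\lambda\to\rho$ is a consequence rather than an input.

The main new step treats $\rho<x<\ell$. In [4] one removes the random bottom eigenvector of $X$. This leaves a model with a new outlier, which is why a functional equation appears. We remove the deterministic bottom eigenvector of $B$, which leaves no outlier. The event $\{\lambda>x\}$ is then decided by the sign of a scalar Schur complement, whose Laplace transform is explicit.

For $x<\rho$ we use the spherical tilt of [7, 12]. We include a short proof of the spherical integral asymptotics it requires, which are due to Guionnet and Maïda [9, 11]. Both tails then follow from one version of the classical Cramér–Gärtner–Ellis argument [6, §2.3].

Studying deviations of outliers through a finite-dimensional secular equation is an idea of Benaych-Georges, Guionnet and Maïda [2]. Mergny and Potters [13, Appendix C] use it to complement spherical tilting for rank-one deformations of invariant ensembles.

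Section 5 extends Theorem 1 to finitely many outliers. This proves the formula for the smallest eigenvalue that is predicted in [4] after Conjecture 1.

## 2. Preliminaries

Besides (1) and textbook linear algebra, we use two classical facts.

* **Global law** (Pastur [14]; see also [15]). Under (A1), $\mu_X\to\mu$ weakly in probability. Also, $\|G\|$ is bounded in probability.
* **Gaussian concentration** [10]. If $F$ is an $L$-Lipschitz function of a Gaussian vector with covariance $\sigma^2\mathrm{Id}$, then $\mathbb P(F>\operatorname{median}F+r)\le e^{-r^2/(2\sigma^2L^2)}$ for $r>0$.

Let $W(\eta,\eta')$ be the supremum of $\int f\,d(\eta-\eta')$ over $1$-Lipschitz functions $f$. By the first fact, $W(\mu_X,\mu)\to0$ in probability. By the Hoffman–Wielandt inequality, $W(\mu_X,\mu)$ is an $N^{-1/2}$-Lipschitz function of $G$ in the Hilbert–Schmidt norm. Apply the second fact with $\sigma^2=t/n$ and $r=N^{-1/4}$. We obtain $\delta_N\to0$ such that
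$$
\mathcal E=\{W(\mu_X,\mu)\le\delta_N\}\qquad\text{satisfies}\qquad \mathbb P(\mathcal E^c)\le e^{-n\sqrt N/(2t)}. \tag{2}
$$
Testing against $s\mapsto(\ell_\eta+\varepsilon-s)_+$ also shows that, for fixed $\eta$,
$$
W(\mu_M,\eta)\to0\quad\Longrightarrow\quad\lambda_1(M)\le\ell_\eta+o(1). \tag{3}
$$

The following calculus facts also appear in [4].

**Lemma 1.** *For $x<\ell$,*
$$
\omega(x)=x+t\,m_\mu(x),\qquad J(x)=\psi(x,\gamma(x))-U_\mu(x). \tag{4}
$$
*The function $J$ is a good rate function. It is continuous and strictly convex on $(-\infty,\ell]$, with minimum $J(\rho)=0$. It is differentiable on $(-\infty,\ell)$.*

*Proof.* The first identity follows from (1) with $u=\omega(x)$. Next,
$$
\partial_x\psi=(x-u)/t,\qquad \partial_u\psi=(H(u)-x)/t .
$$
Since $H(\omega(x))=x$, the derivative of $\psi(x,\omega(x))$ is $(x-\omega(x))/t=U_\mu'(x)$. Both $\psi(x,\omega(x))$ and $U_\mu(x)$ equal $\log|x|+o(1)$ as $x\to-\infty$. Hence they coincide, which proves (4).

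On $(-\infty,\ell]$ the functions $\omega$ and $\gamma$ are continuous, $\omega$ is strictly increasing, and $\gamma$ is nonincreasing. At their values $H$ is finite, and therefore so is $U_\nu$. Thus $J$ is finite and continuous there.

Near any $x<\ell$ other than $H(\Lambda)$, either $\gamma$ is constant, or it is smooth and satisfies $H(\gamma(x))=x$. In both cases
$$
J'(x)=(\omega(x)-\gamma(x))/t .
$$
By continuity this holds for all $x<\ell$. The right side is strictly increasing, and $\omega(\rho)=\gamma(\rho)=\min(\Lambda,c)$. So $J$ is strictly convex with minimum $J(\rho)=0$. In particular $J(x)\to\infty$ as $x\to-\infty$, and the sublevel sets of $J$ are compact. ∎

## 3. Two lemmas

For a concave nonincreasing function $V:\mathbb R\to[-\infty,\infty)$ and $\theta>0$, put
$$
\Phi_V(y,\theta)=\sup_{z\le y}\,\{\theta z+V(z)\}.
$$
We need only $V=0$, for which $\Phi_V(y,\theta)=\theta y$, and $V=U_\eta$, for which we write $\Phi_\eta$.

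**Lemma 2** (tilting). *Let $V$ be finite and $C^1$ near $a$, and let $\theta_0>-V'(a)$. Let $Y=Y_N$ be real random variables defined on events $D=D_N$. Suppose that for each $\theta>0$,*
$$
\mathbb E\big[e^{-n\Phi_V(Y,\theta)};D\big]=e^{-nA(\theta)+o(n)},
$$
*where $A$ is differentiable at $\theta_0$ and $A'(\theta_0)=a$. Put $r=A(\theta_0)-\theta_0a-V(a)$. Then, for every $\varepsilon>0$,*
$$
\mathbb P(D,\ Y\le a)\le e^{-nr+o(n)},\qquad \mathbb P(D,\ |Y-a|<\varepsilon)\ge e^{-nr+o(n)}.
$$

*Proof.* Write $\Phi=\Phi_V$. For small $\varepsilon,h>0$ and $|\theta-\theta_0|\le h$, the concave function $\theta z+V(z)$ increases on $(-\infty,a+\varepsilon]$. Hence $\Phi(y,\theta)=\theta y+V(y)$ for $y\le a+\varepsilon$. Since $\Phi$ is nondecreasing in $y$, the first bound is Markov's inequality at $\theta=\theta_0$.

If $y\le a-\varepsilon$, the supremum defining $\Phi(y,\theta)$ involves only $z\le a-\varepsilon$. If $y\ge a+\varepsilon$, it may be restricted to $z\ge a+\varepsilon$. Therefore
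$$
\Phi(y,\theta_0)\ge\begin{cases}\Phi(y,\theta_0+h)-h(a-\varepsilon),& y\le a-\varepsilon,\\ \Phi(y,\theta_0-h)+h(a+\varepsilon),& y\ge a+\varepsilon.\end{cases}
$$
These two ranges of $Y$ thus contribute at most
$$
\exp\big(-n[A(\theta_0\pm h)\mp ha+h\varepsilon]+o(n)\big)
$$
to the expectation at $\theta_0$. The bracket equals $A(\theta_0)+h\varepsilon+o(h)$, so both contributions are negligible for small fixed $h$. It follows that
$$
e^{-nA(\theta_0)+o(n)}\le e^{-n\Phi(a-\varepsilon,\theta_0)}\,\mathbb P(D,\ |Y-a|<\varepsilon).
$$
The probability is nondecreasing in $\varepsilon$, and $\Phi(a-\varepsilon,\theta_0)\to\theta_0a+V(a)$ as $\varepsilon\to0$. This gives the second bound. ∎

Let $dv$ be the uniform probability measure on the unit sphere of $\mathbb R^N$ ($\beta=1$) or $\mathbb C^N$ ($\beta=2$), and put
$$
Z_\theta(M)=\int e^{-n\theta\langle v,Mv\rangle}\,dv .
$$

**Lemma 3** (spherical integral). *Fix $\theta>0$, a compactly supported probability measure $\eta$, and a sequence $\kappa_N\to0$. Uniformly over $N\times N$ self-adjoint $M$ with $W(\mu_M,\eta)\le\kappa_N$,*
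$$
\tfrac1n\log Z_\theta(M)=-\log(e\theta)-\Phi_\eta(\lambda_1(M),\theta)+o(1).
$$

*Proof.* For $z<\lambda_1(M)$, let $\xi$ be a Gaussian vector with density proportional to $e^{-n\langle\xi,(M-z)\xi\rangle}$. By polar coordinates in real dimension $2n$, the variable $R=|\xi|^2$ has density
$$
\frac{n^n}{\Gamma(n)}\,e^{nU_M(z)}\,r^{n-1}Z_r(M-z),\qquad r>0 .
$$
The factor $Z_r(M-z)$ decreases in $r$ and equals $e^{n\theta z}Z_\theta(M)$ at $r=\theta$. Put
$$
T(z)=\frac{(n\theta)^n}{\Gamma(n+1)}\,e^{n(\theta z+U_M(z))}\,Z_\theta(M).
$$
Integrating the density on either side of $\theta$ gives, for $0<\varepsilon<1$,
$$
T(z)\le\mathbb P(R\le\theta)\le1,\qquad \mathbb P(1\le R/\theta\le1+2\varepsilon)\le(1+2\varepsilon)^n\,T(z). \tag{5}
$$

In an eigenbasis of $M$ we have $R/\theta=\sum_i a_i\chi_i$. Here $a_i=[N\theta(\lambda_i(M)-z)]^{-1}$ is nonincreasing in $i$. The $\chi_i$ are independent with law $\chi^2_\beta/\beta$, so they have mean $1$ and variance at most $2$.

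As $z$ runs over $(-\infty,\lambda_1(M))$, the sum $\sum a_i$ runs over $(0,\infty)$. Choose $z$ with $\sum a_i=1+\varepsilon$, and let $p=\lceil64/\varepsilon^2\rceil$. Since $a_i\le2/p$ for $i>p$, the sum $\sum_{i>p}a_i(\chi_i-1)$ has variance at most $8/p$. By Chebyshev's inequality, it lies in $[-\varepsilon/2,\varepsilon/2]$ with probability at least $1/2$. Requiring also that $|\chi_i-1|\le\varepsilon/4$ for $i\le p$, we get
$$
\mathbb P(1\le R/\theta\le1+2\varepsilon)\ge\tfrac12\,\mathbb P(|\chi_1-1|\le\varepsilon/4)^p .
$$
The right side is positive and does not depend on $N$ or $M$. Since $\varepsilon$ is arbitrary, (5) gives $\sup_zT(z)=e^{o(n)}$. By Stirling's formula, uniformly in $M$,
$$
\tfrac1n\log Z_\theta(M)=-\log(e\theta)-\sup_{z\le\lambda_1(M)}\{\theta z+U_M(z)\}+o(1).
$$

It remains to replace $U_M$ by $U_\eta$. Let $y=\min(\lambda_1(M),\ell_\eta)-\varepsilon$. Both potentials are nonincreasing, so for either one, restricting the supremum to $z\le y$ changes it by at most $\theta(\lambda_1(M)-y)$. By (3), this is at most $\theta\varepsilon+o(1)$. For $z\le y$, the function $s\mapsto\log(s-z)$ is $\varepsilon^{-1}$-Lipschitz on a half-line containing both supports. Hence $|U_M(z)-U_\eta(z)|\le\kappa_N/\varepsilon$. Let $N\to\infty$, then $\varepsilon\to0$. ∎

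## 4. Proof of Theorem 1

### Step 1. To the left of $\rho$

This step uses only (A1) and (A2). We show that for $x<\rho$ and $\varepsilon>0$,
$$
\mathbb P(\lambda\le x)\le e^{-nJ(x)+o(n)},\qquad\mathbb P(|\lambda-x|<\varepsilon)\ge e^{-nJ(x)+o(n)}. \tag{6}
$$

For every unit vector $v$, the variable $\langle v,Gv\rangle$ is centered Gaussian with variance $t/n$. By Fubini's theorem,
$$
\mathbb E\,Z_\theta(X)=e^{nt\theta^2/2}\,Z_\theta(B). \tag{7}
$$
By Jensen's inequality, $\mathbb E[Z_\theta(X)^2]\le\mathbb E Z_{2\theta}(X)=e^{O(n)}$. So Cauchy–Schwarz and (2) show that $\mathcal E^c$ contributes negligibly to (7). Applying Lemma 3 to both sides gives
$$
\mathbb E\big[e^{-n\Phi_\mu(\lambda,\theta)};\mathcal E\big]=e^{-nA(\theta)+o(n)},\qquad A(\theta)=\Phi_\nu(\Lambda,\theta)-\frac{t\theta^2}2 .
$$

The supremum defining $\Phi_\nu(\Lambda,\theta)$ is attained at
$$
z_\theta=\max\{z\le\Lambda:\ m_\nu(z)\le\theta\}.
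$$
This point is continuous in $\theta$, because $m_\nu$ is continuous and strictly increasing. The difference quotient of $\Phi_\nu(\Lambda,\cdot)$ between $\theta$ and $\theta'$ lies between $z_\theta$ and $z_{\theta'}$. Hence $A'(\theta)=z_\theta-t\theta$.

Write $\gamma=\gamma(x)$ and take $\theta_0=(\gamma-x)/t$. Since $\gamma\ge\min(\Lambda,c)>\omega(x)$, (4) gives $\theta_0>m_\mu(x)=-U_\mu'(x)$.

Because $x<\rho$, the definition of $\gamma$ gives $H(\gamma)\ge x$, with equality unless $\gamma=\Lambda$. Equivalently, $m_\nu(\gamma)\le\theta_0$, with equality unless $\gamma=\Lambda$. Thus $z_{\theta_0}=\gamma$ and $A'(\theta_0)=x$. Finally, by (4),
$$
A(\theta_0)-\theta_0x-U_\mu(x)=U_\nu(\gamma)+\frac{(\gamma-x)^2}{2t}-U_\mu(x)=J(x).
$$
Lemma 2 with $V=U_\mu$, $Y=\lambda$, $D=\mathcal E$ and $a=x$, together with (2), proves (6).

### Step 2. To the right of $\rho$

We show that for $\rho<x<\ell$ and $\varepsilon>0$,
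$$
\mathbb P(\lambda>x)\le e^{-nJ(x)+o(n)},\qquad\mathbb P(|\lambda-x|<\varepsilon)\ge e^{-nJ(x)+o(n)}. \tag{8}
$$
Such $x$ exist only if $\Lambda<c$, and then $\gamma\equiv\Lambda$.

The law of $G$ is invariant under orthogonal (respectively unitary) conjugation, so we may take $B=\operatorname{diag}(b_1,\dots,b_N)$. Write
$$
X=\begin{pmatrix}b_1+G_{11}&w^*\\ w&X'\end{pmatrix}.
$$
Here $G_{11}$, $w$ and $X'$ are independent. The entry $G_{11}$ is centered Gaussian with variance $t/n$, and $w$ has density proportional to $e^{-n|w|^2/t}$.

The matrix $\sqrt{N/(N-1)}\,X'$ is an instance of our model in dimension $N-1$. It satisfies (A1), and by (A3) it satisfies (A2) with $\ell_\nu$ in place of $\Lambda$. Its value of $\rho$ is therefore $H(c)=\ell$. Step 1 and Lemma 1 give
$$
\mathbb P(\lambda_1(X')>y)\to1\qquad\text{for every }y<\ell. \tag{9}
$$

On the event $D=\{\lambda_1(X')>x\}$, define
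$$
Y=x-b_1-G_{11}+\langle w,(X'-x)^{-1}w\rangle .
$$
The matrix $X+Ye_1e_1^*-x$ has a positive definite lower block whose Schur complement is zero. So the smallest eigenvalue of $X+Ye_1e_1^*$ is exactly $x$. Since also $\lambda\le\lambda_1(X')$, we obtain
$$
\{\lambda>x\}\subset D\cap\{Y\le0\},\qquad\text{and}\qquad|\lambda-x|\le|Y|\ \text{ on }D. \tag{10}
$$

Fix $\theta>0$ and put $f(s)=\log\big(1+\frac{t\theta}{s-x}\big)$ for $s>x$. The Gaussian integral over $w$ in $\mathbb E[e^{-n\theta Y};D]$ equals $\det(1+t\theta(X'-x)^{-1})^{-\beta/2}$. Integrating over $G_{11}$ as well, we get
$$
\mathbb E[e^{-n\theta Y};D]=e^{n\theta(b_1-x)+nt\theta^2/2}\,Q,\qquad Q=\mathbb E\big[e^{-\frac nN\operatorname{Tr}f(X')};D\big]. \tag{11}
$$

To evaluate $Q$, fix $y\in(x,\ell)$ and put $g(s)=f(\max(s,y))$. This function is bounded, monotone and Lipschitz on $\mathbb R$, and it equals $f$ on $\operatorname{supp}\mu$. By interlacing, $\operatorname{Tr}g(X')=\operatorname{Tr}g(X)+O(1)$. Hence, uniformly on $\mathcal E$,
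$$
\tfrac1N\operatorname{Tr}g(X')=\int f\,d\mu+o(1).
$$
On $D$ we have $\operatorname{Tr}f(X')\ge\operatorname{Tr}g(X')\ge0$, and the two traces agree if $\lambda_1(X')>y$. Therefore
$$
e^{-n\int f\,d\mu+o(n)}\,\mathbb P(\lambda_1(X')>y,\ \mathcal E)\ \le\ Q\ \le\ e^{-n\int f\,d\mu+o(n)}\,\mathbb P(\lambda_1(X')>x)+\mathbb P(\mathcal E^c). \tag{12}
$$
By (2) and (9), $Q=e^{-n\int f\,d\mu+o(n)}$.

Now $\int f\,d\mu=U_\mu(x-t\theta)-U_\mu(x)$. So (11) becomes $\mathbb E[e^{-n\theta Y};D]=e^{-nA(\theta)+o(n)}$, where this time
$$
A(\theta)=\theta(x-\Lambda)-\frac{t\theta^2}2+U_\mu(x-t\theta)-U_\mu(x)=J(x)-J(x-t\theta). \tag{13}
$$
The last equality is (4) with $\gamma\equiv\Lambda$.

Take $\theta_0=(x-\rho)/t>0$. Since $J(\rho)=J'(\rho)=0$, we have $A(\theta_0)=J(x)$ and $A'(\theta_0)=0$. Lemma 2 with $V=0$ and $a=0$, together with (10), proves (8).

### Step 3. Conclusion

*Open sets.* The lower bounds in (6) and (8) hold at every $x\in(-\infty,\ell)\setminus\{\rho\}$. These points are dense in $(-\infty,\ell]$, where $J$ is continuous, and $J=\infty$ elsewhere. This gives the LDP lower bound.

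*Closed sets.* For every $x>\rho$,
$$
\limsup_{N\to\infty}\tfrac1n\log\mathbb P(\lambda\ge x)\le-J(x). \tag{14}
$$
For $x\le\ell$, apply (8) at points increasing to $x$. For $x>\ell$, use (2) and (3).

Let $F$ be closed. If $\rho\in F$, the upper bound is trivial. Otherwise $F\subset(-\infty,x_-]\cup[x_+,\infty)$, where $x_-$ and $x_+$ are the points of $F$ nearest to $\rho$ on each side. We omit a half-line if $F$ has no point on that side. By (6) and (14),
$$
\limsup_{N\to\infty}\tfrac1n\log\mathbb P(\lambda\in F)\le-\min\{J(x_-),J(x_+)\}\le-\inf_FJ .
$$
The stated properties of $J$ are in Lemma 1. This proves Theorem 1. ∎

## 5. Several outliers

Write $J_i$ and $\rho_i$ for $J$ and $\rho$ with $\Lambda=\Lambda_i$.

**Theorem 2.** *Fix $k\ge1$. Assume (A1), that $b_i\to\Lambda_i$ for $i\le k$, and that $b_{k+1}\to\ell_\nu$. Then $\lambda$ satisfies an LDP at speed $n$ with good rate function $J_1+K$, where*
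$$
K(x)=\sum_{i=2}^kJ_i(x)\,\mathbf 1_{\{x>\rho_i\}} .
$$

*Proof.* We use induction on $k$; the case $k=1$ is Theorem 1. Note that $\rho_1\le\dots\le\rho_k$. On $(-\infty,\ell]$ the function $K$ is continuous and nondecreasing, and it vanishes up to $\rho_2$.

Step 1 does not use (A3), so it applies unchanged. In Step 2, apply the induction hypothesis to $\sqrt{N/(N-1)}\,X'$, whose outliers are $\Lambda_2,\dots,\Lambda_k$. For $y<\ell$, the infimum of its rate function over either $(y,\infty)$ or $[y,\infty)$ is $K(y)$. Since $K$ is continuous, the scale factor has no effect, and (9) is replaced by
$$
\mathbb P(\lambda_1(X')>y)=e^{-nK(y)+o(n)}\qquad(y<\ell).
$$
Insert this in (12) and let $y\downarrow x$. The only change is that the constant $K(x)$ is added to $A(\theta)$ in (13). So (8) holds with $J_1+K$ in place of $J$.

This function is continuous on $(-\infty,\ell]$, infinite elsewhere, zero at $\rho_1$, and at least $J_1$. It is therefore a good rate function, and Step 3 applies unchanged. ∎

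Conjecture 1 of [4] also predicts the joint LDP of the $k$ smallest eigenvalues, which is known for finite-rank $B$ [8]. Theorem 2 proves only the predicted LDP for the smallest one.
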